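\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Ball}{\mathbb B}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title[Sign-changing ground states of Kirchhoff equations]{Sign-changing ground states and energy doubling for sub-quartic Kirchhoff equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the least energy solutions of
$$
-\Big(\e^2a+\e b\int_{\R^3}|\nabla u|^2\Big)\Delta u+V(x)u=|u|^{p-2}u,\quad x\in\R^3,
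$$
where $a,b>0$, $2<p<4$, $V$ is a potential well and $\e>0$ is small. This equation is known to have a positive solution concentrating at a minimum point of $V$. We prove that this solution is in general not the ground state. If the well is deep enough, then every ground state changes sign, has negative energy of order one, does not concentrate, and has Morse index at least $c\e^{-3/4}$. No symmetry is needed, and the required depth becomes arbitrarily small as $p\to2$. For radial wells we obtain an exact criterion: the ground states have constant sign, and {\it energy doubling} holds, if and only if $x\cdot\nabla V\le\frac{p-2}{4-p}V$. In particular, the question of energy doubling raised by Liu, Lou and Zhang has in general a negative answer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The Kirchhoff equation
\begin{equation}\tag{K}
-\Big(a+b\int_{\R^3}|\nabla u|^2\Big)\Delta u+V(x)u=|u|^{p-2}u,\quad u\in H^1(\R^3),
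\end{equation}
with $a,b>0$, is a stationary version of Kirchhoff's model for a string whose tension depends on its elongation. We consider it in the usual semiclassical form
\begin{equation}\tag{K$_\e$}
-\Big(\e^2a+\e b\int_{\R^3}|\nabla u|^2\Big)\Delta u+V(x)u=|u|^{p-2}u,\quad u\in H^1(\R^3).
\end{equation}
The substitution $v(x)=u(\e x)$ turns (K$_\e$) into (K), with the same $a,b$ and the potential $V(\e x)$. A {\it ground state} is a nontrivial solution whose energy is least among all nontrivial solutions.

\subsection{Overview and motivation}
When $b=0$, both parts $u^\pm$ of a sign-changing solution lie on the Nehari manifold. Consequently ground states have constant sign, and a sign-changing solution has more than twice their energy. This property is called energy doubling, after Weth \cite{W}. For Kirchhoff problems it was studied by Shuai \cite{Sh} and by Tang and Cheng \cite{TC}, under monotonicity conditions which for powers require $p\ge4$.

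For $2<p<4$ the nonlocal term dominates along rays, and one usually assumes a Pohozaev type condition on $V$. Li and Ye \cite{LY} found a positive solution for $p>3$ when $x\cdot\nabla V\le V$. Under the condition $x\cdot\nabla V\le\frac{p-2}pV$, Liu, Lou and Zhang \cite{LLZ} found infinitely many radial sign-changing solutions. Under the same condition, Liu, Luo and Zhang \cite{LLZ2} found a least energy solution and infinitely many solutions for the nonsymmetric wells of Cerami, Devillanova and Solimini \cite{CDS}. In \cite{LLZ} the authors asked whether energy doubling holds. They proved it for small $b$ under further assumptions on $V$. For $3<p<4$ and small $b$, Fan, Squassina and Zhang \cite{FSZ} compared the energies of certain radial solutions with a prescribed number of nodes.

For (K$_\e$), positive solutions concentrating at the minima of $V$ were constructed by He and Zou \cite{HZ} for $p>4$. Figueiredo, Ikoma and Santos J\'unior \cite{FIS} covered all $p\in(2,6)$, with no Pohozaev type condition. These spikes have positive energy of order $\e^3$, and they are the natural candidates for ground states.

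\subsection{Open question}
The works above leave the following undecided.

\begin{problem}
Let $2<p<4$. Do the ground states have constant sign, and does energy doubling hold? Is the Pohozaev type condition on $V$ only a device for bounding Palais--Smale sequences?
\end{problem}

\section{Main results}

We show that the answers are negative in general, and that for radial wells a Pohozaev type condition marks the exact borderline.

\subsection{Variational setting}
Throughout the paper $a,b>0$, $2<p<4$, and
$$
\kappa=\frac{p-2}{4-p},\qquad \nu=\frac12-\frac1p\in\Big(0,\frac14\Big).
$$
We make the following standing assumptions.
\begin{itemize}
\item[($V_1$)] $V\in C^1(\R^3)$, $V_0:=\inf V>0$, and $(1+|x|)|\nabla V|\le CV$.
\item[($V_2$)] $\limsup_{|x|\to\infty}x\cdot\nabla V(x)/V(x)<\kappa$.
\item[($V_3$)] Either $V(x)\to\infty$ as $|x|\to\infty$, or else $|\nabla V|\le C\partial_rV$ for large $|x|$ and $e^{\delta|x|}\partial_rV(x)\to\infty$ as $|x|\to\infty$ for every $\delta>0$.
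\end{itemize}
Here $\partial_r$ is the radial derivative. The second alternative in ($V_3$) is the condition used in \cite{CDS,LLZ2}, and it allows bounded potentials. Note that these assumptions only restrict the behavior of a positive $C^1$ function at infinity. They imply that $V$ grows at most polynomially and that $V_0<V_\infty:=\liminf_{|x|\to\infty}V(x)$.

Put
$$
A(u)=\int|\nabla u|^2,\qquad B(u)=\int Vu^2,\qquad m(u)=\e^2a+\e bA(u).
$$
Let $E=\{u\in H^1(\R^3):B(u)<\infty\}$, with $\|u\|^2=A(u)+B(u)$. Solutions of (K$_\e$) are the critical points in $E$ of
$$
I(u)=\frac{\e^2a}2A(u)+\frac{\e b}4A(u)^2+\frac12B(u)-\frac1p\|u\|_p^p .
$$
We write $c_\e=\inf\{I(u):u\ne0,\ I'(u)=0\}$. For small $\e$ this infimum is attained (Proposition \ref{gs}), so ground states exist.

\begin{definition}
Energy doubling holds for {\rm(K$_\e$)} if $I(w)>2c_\e>0$ for every sign-changing solution $w$.
\end{definition}

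We include $c_\e>0$ in the definition because $I(w)>2c_\e$ says nothing when $c_\e<0$.

\subsection{Sign-changing ground states}
Let $\mu(t)$ be the measure of $\{V\le t\}$. We define the {\it depth} of the well by
$$
\mathcal D(V)=\sup_{V_0<t_1<t_2<V_\infty}\ \frac{t_2}{t_1}\Big(\frac{\mu(t_1)}{\mu(t_2)}\Big)^{\kappa/3}\in[1,\infty].
$$

\begin{theorem}{\bf(Sign-changing ground states)}\label{deep}
There are numbers $\Lambda(p)\in[1,\infty)$, with $\Lambda(p)\to1$ as $p\to2$, for which the following holds. Assume {\rm($V_1$)--($V_3$)} and $\mathcal D(V)>\Lambda(p)$. Then there are $c,C,R>0$ such that for all small $\e>0$:
\begin{itemize}
\item[(i)] $-C\le c_\e\le-c$, while every nontrivial solution of constant sign has positive energy. Hence every ground state changes sign.
\item[(ii)] Every ground state $u$ satisfies
$$
\int_{|x|<R}u^2\ge c,\qquad \|u\|_p\le C,\qquad c\e^{-1/2}\le\int|\nabla u|^2\le C\e^{-1/2}.
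$$
\item[(iii)] Every ground state has Morse index at least $c\e^{-3/4}$.
\end{itemize}
\end{theorem}

By (ii) and H\"older's inequality, ground states do not concentrate on any set of measure zero. They fill a region of fixed volume, with a mean wavelength of order $\e^{1/4}$. By contrast, the spike has width of order $\e$.

For every $p\in(2,4)$ the theorem applies to $V=1+\alpha(|x|-1)_+^2/(1+|x|^2)$ with $\alpha$ large; take $t_1=2$ and $t_2=1+\alpha/2$. Moreover, fixing any $t_1<t_2$ and letting $p\to2$, so that $\kappa\to0$, we see that the theorem also reaches arbitrarily shallow wells.

\begin{corollary}
Assume {\rm($V_1$)}, {\rm($V_3$)} and $x\cdot\nabla V=o(V)$ as $|x|\to\infty$. Then there is $p_0\in(2,4)$ such that the conclusions of Theorem \ref{deep} hold for every $p\in(2,p_0)$.
\end{corollary}

\subsection{Energy doubling}
Consider the condition
\begin{equation}\tag{P}
x\cdot\nabla V(x)\le\frac{p-2}{4-p}\,V(x)\quad\text{for all }x\in\R^3 .
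\end{equation}
It is weaker than the conditions of \cite{LY,LLZ,LLZ2} quoted above.

\begin{theorem}{\bf(Energy doubling)}\label{doubling}
Assume {\rm($V_1$)--($V_3$)} and {\rm(P)}. Then energy doubling holds for all small $\e>0$. In particular, all ground states have constant sign.
\end{theorem}

Condition (P) gives $V(tx)\le t^\kappa V(x)$ for $t\ge1$, and hence $\mathcal D(V)=1$. So the exponent $\kappa/3$ in Theorem \ref{deep} is the natural one, and the threshold $\Lambda(p)$ is asymptotically optimal as $p\to2$.

\subsection{The exact criterion}
For radial potentials there is no gap between the two behaviors. We stress that all solutions, radial or not, compete in the definition of $c_\e$.

\begin{theorem}{\bf(Exact criterion)}\label{radial}
Let $V$ be radial and satisfy {\rm($V_1$)--($V_3$)}. The following are equivalent:
\begin{itemize}
\item[(a)] condition {\rm(P)} holds;
\item[(b)] energy doubling holds for all small $\e>0$;
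\item[(c)] along some sequence $\e_n\to0$ there are ground states of constant sign.
\end{itemize}
If {\rm(P)} fails at even one point, then for all small $\e$ we have $c_\e\le-c\e$, and every ground state changes sign.
\end{theorem}

For example, let $p=3$ and $V=1+\alpha|x|^2/(1+|x|^2)$ with $\alpha>0$. Then $\kappa=1$ and $\max(x\cdot\nabla V/V)=2(\sqrt{1+\alpha}-1)/(\sqrt{1+\alpha}+1)$. So for small $\e$ the ground states have constant sign if $\alpha\le8$, and they change sign if $\alpha>8$.

\begin{remark}
Our results concern pure powers and small $\e$. We do not obtain an exact criterion for nonradial $V$. Nor do we decide whether energy doubling holds for {\rm(K)} for every $b$ under the stronger condition of \cite{LLZ}, when $V$ does not vary slowly.
\end{remark}

The proofs have three main ingredients.
\begin{itemize}
\item[(1)] The functional $I$ may be unbounded below, so we detect negative critical values through a topological obstruction. A sphere of dimension about $\e^{-3/4}$ lies in $\{I<0\}$, but it cannot be pushed to very low energy by an odd deformation inside $\{I<0\}$. The proof combines the Borsuk--Ulam theorem with coefficient thresholding, a device familiar from the theory of nonlinear widths (compare \cite{DHM}).
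\item[(2)] Solutions of constant sign are excluded from negative levels by an integral Bochner identity in the tradition of \cite{GS,BE}. This argument needs no information on their shape.
\item[(3)] For radial $V$, a local failure of (P) traps a ring of about $\e^{-1/2}$ bumps of alternating sign. The ring is located by a weighted potential, as in other problems of concentration on circles \cite{BD}.
\end{itemize}
The coercive perturbation and the local Pohozaev argument in Section \ref{prelim} follow \cite{CDS,LLZ2}. The deformation along dilations is due to Jeanjean \cite{J} and to Hirata and Tanaka \cite{HT}.

\subsection{Organization of this paper}
Section \ref{prelim} treats compactness and the existence of ground states, and Section \ref{onesign} treats solutions of constant sign. Theorems \ref{deep}, \ref{doubling} and \ref{radial} are proved in Sections \ref{secdeep}, \ref{secdoub} and \ref{secrad}.

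\medskip
\noindent{\bf Notations.}
\begin{itemize}
\item $\|\cdot\|_q$ is the norm of $L^q(\R^3)$, and integrals without a domain are over $\R^3$.
\item $\Ball_r(y)$ is the open ball of radius $r$ centered at $y$, and $\Ball_r=\Ball_r(0)$.
\item $c,C$ are positive constants that may change from line to line.
\item We write $A,B,m$ for $A(u),B(u),m(u)$ when $u$ is clear.
\end{itemize}

\section{Compactness and existence of ground states}\label{prelim}

\subsection{The perturbed problem}
For $\la\in[0,1]$ put $V_\la=V+\la(1+|x|^2)^{\kappa/4}$, and define $B_\la,E_\la,I_\la$ by replacing $V$ with $V_\la$. Thus $I_\la\ge I$, and for $\la>0$ the embedding $E_\la\subset L^p(\R^3)$ is compact. The potentials $V_\la$ satisfy ($V_1$) uniformly in $\la$. By ($V_2$), there are $c,C,R>0$ independent of $\la$ such that
\begin{equation}\label{infty}
\kappa V_\la-x\cdot\nabla V_\la\ge cV_\la-C\,\mathbf 1_{\Ball_R}.
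\end{equation}

\begin{lemma}\label{decay}
Let $v_n\ne0$ solve $-m_n\Delta v_n+W_nv_n=|v_n|^{p-2}v_n$ in $\R^3$. Assume that $m_n\to m>0$, $W_n\ge V_0$, $|\nabla W_n|\le CW_n$, and $\int(|\nabla v_n|^2+W_nv_n^2)\le C$. Then, along a subsequence, there are $l\ge1$ and sets $Y_n=\{y_n^1,\dots,y_n^l\}$, with $|y_n^i-y_n^j|\to\infty$ for $i\ne j$, such that
$$
\|v_n\|_{L^2(\Ball_1(y_n^j))}\ge c,\qquad W_n(y_n^j)\le C,\qquad |v_n(x)|\le Ce^{-c\dist(x,Y_n)} .
$$
\end{lemma}

\begin{proof}
Kato's inequality gives $-m_n\Delta|v_n|+V_0|v_n|\le|v_n|^{p-1}$. Since $p$ is subcritical, the standard estimates for subsolutions give $\|v_n\|_\infty\le C$ and $|v_n(x)|\le C\|v_n\|_{L^2(\Ball_1(x))}$.

Testing the equation with $v_n$ shows that $Z_n=\{|v_n|^{p-2}\ge V_0/2\}$ is nonempty. Let $Y_n$ be a maximal $2$-separated subset of $Z_n$. Its points satisfy the first inequality, so their number is bounded. They satisfy the second because $\int W_nv_n^2\le C$ and $|\nabla W_n|\le CW_n$.

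Outside $Z_n$ we have $-m_n\Delta|v_n|+\frac{V_0}2|v_n|\le0$. Comparison with the function $C\sum_{y\in Y_n}\exp(-c\sqrt{1+|x-y|^2})$ gives the third inequality. Finally, pass to a subsequence and keep one point from each group of points at bounded mutual distance.
\end{proof}

In particular, every critical point of $I_\la$ is a classical solution and decays exponentially, together with its gradient. It therefore satisfies the Pohozaev identity $P_\la(u)=0$, where
$$
P_\la(u)=\frac{d}{ds}\Big|_{s=0}I_\la\big(u(e^{-s}\cdot)\big)=\frac12mA+\frac32B_\la+\frac12\int(x\cdot\nabla V_\la)u^2-\frac3p\|u\|_p^p .
$$
A direct computation shows that, for every $u\in E_\la$,
\begin{equation}\label{id}
I_\la(u)=\frac{\e^2a}4A+\frac1{4(\kappa+2)}\int(\kappa V_\la-x\cdot\nabla V_\la)u^2+\frac1{2(\kappa+2)}\Big(\frac{I_\la'(u)u}{4-p}+P_\la(u)\Big).
\end{equation}
For a solution of (K$_\e$), the relation $\|u\|_p^p=mA+B$ also gives
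\begin{equation}\label{id2}
I(u)=\frac{\e^2a}4A-\frac{4-p}{4p}mA+\frac{p-2}{2p}B=\nu\|u\|_p^p-\frac{\e b}4A^2 .
\end{equation}

\begin{lemma}\label{bounds}
Put $\mathcal R(u)=|I_\la'(u)u|+|P_\la(u)|$. With constants independent of $\e$ and $\la$, every $u\in E_\la$ satisfies
\begin{equation}\label{bd}
mA+B_\la+\|u\|_p^p\le C\big(1+\max\{I_\la(u),0\}+\mathcal R(u)\big).
\end{equation}
Moreover, every critical point satisfies $I_\la(u)\ge-C\int_{\Ball_R}u^2$ and $I_\la(u)\ge-C$.
\end{lemma}

\begin{proof}
We have
$$
P_\la(u)-\frac3pI'_\la(u)u=\Big(\frac12-\frac3p\Big)mA+3\nu B_\la+\frac12\int(x\cdot\nabla V_\la)u^2 .
$$
Hence $mA\le C(B_\la+\mathcal R)$, and then $\|u\|_p^p\le C(B_\la+\mathcal R)$. By \eqref{infty} and \eqref{id},
$$
cB_\la\le I_\la(u)+C\int_{\Ball_R}u^2+C\mathcal R .
$$
For each $\eta>0$ we have $\int_{\Ball_R}u^2\le\eta\|u\|_p^p+C_\eta$. Taking $\eta$ small gives all the assertions.
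\end{proof}

\begin{lemma}\label{compact}
Fix $\e>0$. Let $\la_n\ge0$, $\la_n\to0$, and let $u_n\neq0$ be critical points of $I_{\la_n}$ with $I_{\la_n}(u_n)\le C$. Then there is a nontrivial solution $u$ of {\rm(K$_\e$)} such that $I_{\la_n}(u_n)\to I(u)$ along a subsequence.
\end{lemma}

\begin{proof}
By \eqref{bd}, we may assume $m(u_n)\to\bar m>0$ and apply Lemma \ref{decay} with $W_n=V_{\la_n}$. We claim that the sets $Y_n$ are uniformly bounded. If $V$ is coercive, this follows from $V(y_n^j)\le C$.

In the other case of ($V_3$), suppose that $R_n=|y_n^1|\to\infty$, and put $e_n=y_n^1/R_n$. Since $|\nabla V|\le C\partial_rV$, for a small fixed $\delta$ we have $e_n\cdot\nabla V_{\la_n}\ge\frac12\partial_rV>0$ on $\Ball_{\delta R_n}(y_n^1)$. Since $Y_n$ has $l$ points, there is $r_n\in[\delta R_n/2,\delta R_n]$ such that $\partial\Ball_{r_n}(y_n^1)$ is at distance at least $cR_n$ from $Y_n$. On this sphere $u_n$ and $\nabla u_n$ are $O(e^{-cR_n})$, by Lemma \ref{decay}, interior estimates and the polynomial growth of $V_{\la_n}$. Multiply the equation by $e_n\cdot\nabla u_n$ and integrate over $\Ball_{r_n}(y_n^1)$. This gives
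$$
c\min_{\overline{\Ball_1(y_n^1)}}\partial_rV\le\int_{\Ball_{r_n}(y_n^1)}(e_n\cdot\nabla V_{\la_n})u_n^2\le Ce^{-cR_n},
$$
which contradicts ($V_3$). The claim follows.

Thus $|u_n|\le Ce^{-c|x|}$. A subsequence converges in $C^1_{loc}$ to some $u\ne0$ with $-\bar m\Delta u+Vu=|u|^{p-2}u$. Dominated convergence gives $\|u_n\|_p\to\|u\|_p$ and $B_{\la_n}(u_n)\to B(u)$. Testing the equations with $u_n$ and $u$ then gives $A(u_n)\to A(u)$. Hence $\bar m=m(u)$ and the energies converge.
\end{proof}

\subsection{Deformation}

\begin{lemma}\label{deform}
Fix $\e,\la>0$, and suppose that $I_\la$ has no critical value in $[d_1,d_2]$. Then there is a continuous map $h:[0,1]\times\{I_\la\le d_2\}\to\{I_\la\le d_2\}$, odd in its second variable, such that
$$
h(0,u)=u,\qquad I_\la(h(1,u))\le d_1,\qquad h(t,u)=u\ \text{ if }I_\la(u)\le d_1 .
$$
\end{lemma}

\begin{proof}
Suppose that $I_\la(u_n)\in[d_1,d_2]$, $I_\la'(u_n)\to0$ and $P_\la(u_n)\to0$. By \eqref{bd}, $(u_n)$ is bounded in $E_\la$. Let $u$ be a weak limit. From $I_\la'(u_n)(u_n-u)\to0$ and the compact embedding into $L^p$ we get strong convergence, so $u$ is a critical point. This is excluded. Hence there is $\varrho>0$ with
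$$
\max\{\|I_\la'(u)\|,|P_\la(u)|\}\ge2\varrho\quad\text{whenever }d_1\le I_\la(u)\le d_2 .
$$

Write $u_s=u(e^{-s}\cdot)$ and put $J(s,u)=I_\la(u_s)$. By ($V_1$), $J$ is of class $C^1$ on $\R\times E_\la$. Give the tangent space at $(s,u)$ the norm $|\sigma|+\|v_s\|_{E_\la}$, where $(\sigma,v)$ is the tangent vector. These norms depend continuously on $s$, and they are uniformly equivalent for bounded $s$. The dual norm of $dJ(s,u)$ is $\max\{\|I_\la'(u_s)\|,|P_\la(u_s)|\}$.

A partition of unity therefore gives a locally Lipschitz vector field $\xi$ near $J^{-1}([d_1,d_2])$, of norm at most one, with $dJ(\xi)\le-\varrho$. By symmetrization we make it equivariant under $(s,u)\mapsto(s,-u)$. Along its trajectories $|\dot s|\le1$, so they have finite length in the fixed norm of $\R\times E_\la$ on bounded time intervals. Hence the trajectory from $(0,u)$ reaches $\{J\le d_1\}$ at a first time $t(u)\le(d_2-d_1)/\varrho$, which depends continuously on $u$. Let $(s,v)$ be its position at time $t\cdot t(u)$, and set $h(t,u)=v_s$.
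\end{proof}

\subsection{Ground states}
Let $U$ be a positive least energy solution of $-\Delta U+V_0U=U^{p-1}$ in $\R^3$. It decays exponentially, and it minimizes the quotient $(\|\nabla v\|_2^2+V_0\|v\|_2^2)/\|v\|_p^2$. The functions
$$
\psi(t)=\frac t{\sqrt{a+bt}},\qquad \phi(t)=\frac a3t+\frac b{12}t^2
$$
increase from $0$ to $\infty$. Define $A_*>0$ by $\psi(A_*)=\|\nabla U\|_2^2$.

\begin{proposition}\label{gs}
For small $\e$, the level $c_\e$ is attained, and $-C\le c_\e\le\e^3(\phi(A_*)+o(1))$ as $\e\to0$.
\end{proposition}

\begin{proof}
Let $U_*=U(\cdot/\sqrt{a+bA_*})$, so that $A(U_*)=A_*$. Choose $x_0$ with $V(x_0)=V_0$. Consider the path $\gamma(s)=U_*((\cdot-x_0)/(\e s))$ for $s>0$, with $\gamma(0)=0$. By the Pohozaev identity for $U_*$, uniformly for bounded $s$,
$$
\e^{-3}I(\gamma(s))\to\frac a2A_*s+\frac b4A_*^2s^2-\frac16(a+bA_*)A_*s^3 .
$$
The right side has maximum $\phi(A_*)$, attained at $s=1$, and it is negative at some $s=S$.

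Fix $\e$ small. There is $d_1>0$ such that $I_\la\ge I\ge2d_1$ on a small sphere of $E$ separating $0$ from $\gamma(S)$. For small $\la>0$ we have $I_\la(\gamma(S))<0$. By Lemma \ref{deform}, $I_\la$ has a critical value between $d_1$ and $\max_{[0,S]}I_\la\circ\gamma$. Letting $\la\to0$ in Lemma \ref{compact} gives the upper bound. The lower bound comes from Lemma \ref{bounds}. Lemma \ref{compact} with $\la_n=0$ shows that $c_\e$ is attained.
\end{proof}

\section{Solutions of constant sign}\label{onesign}

\begin{proposition}\label{positive}
For all small $\e$, every nontrivial solution of {\rm(K$_\e$)} of constant sign has positive energy.
\end{proposition}

\begin{proof}
Let $u$ be such a solution with $I(u)\le0$. By the strong maximum principle we may assume $u>0$. By \eqref{bd} we have $\e bA^2\le C$. Together with \eqref{id2}, this gives
\begin{equation}\label{ratio}
m\le C\sqrt\e,\qquad \frac{mA}B\ge\frac{2(p-2)}{4-p}.
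\end{equation}
We show that these two inequalities are incompatible for small $\e$.

\smallskip
{\bf Step 1. A pointwise identity.} Put $X=\Delta u$ and $Y=|\nabla u|^2/u$, and let $Z$ be the trace-free part of $\nabla^2u-\frac65\nabla u\otimes\nabla u/u$. In the sense of distributions,
\begin{gather*}
\Div(\nabla^2u\,\nabla u-X\nabla u)=|\nabla^2u|^2-X^2,\\
\Div(Y\nabla u)=XY+\frac{2\nabla^2u(\nabla u,\nabla u)}u-Y^2 .
\end{gather*}
Expanding $|Z|^2$ and using these formulas, we get
$$
|Z|^2=\frac23X^2+2XY-\frac6{25}Y^2+\Div F,\qquad F=Z\nabla u-\Big(\frac23X+\frac25Y\Big)\nabla u .
$$
Therefore
\begin{equation}\label{bochner}
H:=q(X,Y)+\frac{3p}8|Z|^2=X^2+(p-1)XY+\frac{3p}8\Div F,
\end{equation}
where
$$
q(X,Y)=\frac{4-p}4(X^2-XY)+\frac{9p}{100}Y^2 .
$$
The form $q$ is positive definite, because $\frac{9p}{100}>\frac{4-p}{16}$ for $2<p<4$.

\smallskip
{\bf Step 2. Integration.} Take $\zeta\in C_c^\infty(\R^3)$ with $0\le\zeta\le1$ and $|\nabla\zeta|\le1$, and put $\omega=\zeta^2/V$. Then $|\nabla\omega|\le C\zeta/V$. Multiply the equation $mX=Vu-u^{p-1}$ by $\omega(X+(p-1)Y)$, and integrate the term containing $X=\Delta u$ on the right by parts. The terms $u^{p-2}|\nabla u|^2$ cancel, and we obtain
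$$
m\int\omega\big(X^2+(p-1)XY\big)=(p-2)\int\zeta^2|\nabla u|^2-\int\omega u\nabla V\cdot\nabla u-m\int X\nabla\omega\cdot\nabla u .
$$
Since $|X|+Y+|Z|\le C\sqrt H$, identity \eqref{bochner} and Young's inequality give
\begin{align*}
m\int\omega H&\le(p-2)A+C\sqrt{AB}+Cm\int\frac\zeta V|\nabla u|\sqrt H\\
&\le(p-2)A+C\sqrt{AB}+C\sqrt m\,A+m^{3/2}\int\omega H .
\end{align*}
By \eqref{ratio}, $\sqrt{AB}\le C\sqrt m\,A$. Letting $\zeta\to1$, we find
\begin{equation}\label{qq}
(1-\sqrt m)\,m\int\frac{q(X,Y)}V\le(p-2+C\sqrt m)A .
\end{equation}

\smallskip
{\bf Step 3. Conclusion.} We have $\int uX=-A$ and $\int uY=A$. Since $\sqrt q$ is a norm on $\R^2$,
$$
q(-1,1)A^2\le\Big(\int u\sqrt{q(X,Y)}\Big)^2\le B\int\frac{q(X,Y)}V .
$$
Now $q(-1,1)=\frac{4-p}2+\frac{9p}{100}$. Combining the last inequality with \eqref{qq} and \eqref{ratio} yields
$$
(1-\sqrt m)(p-2)\Big(1+\frac{9p}{50(4-p)}\Big)\le p-2+C\sqrt m .
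$$
This is impossible for small $m$, and hence for small $\e$.
\end{proof}

\section{Sign-changing ground states}\label{secdeep}

\subsection{An odd obstruction}

\begin{lemma}\label{sparse}
For each integer $n\ge0$ there is a continuous odd map $\Phi_n:\ell^2(\mathbb N)\to\R^n$ such that $\Phi_n(y)=0$ implies $\|y\|_{\ell^\infty}^2\le\|y\|_{\ell^2}^2/(n+1)$.
\end{lemma}

\begin{proof}
Let $y^*$ be the $(n+1)$-th largest of the numbers $|y_i|$, $i\ge1$, counted with multiplicity. It depends continuously on $y$. The sequence $z_i=\operatorname{sign}(y_i)(|y_i|-y^*)_+$ has at most $n$ nonzero terms. Put $\Phi_n(y)=(\sum_iz_i\,i^{-j})_{j=1}^n$. If $\Phi_n(y)=0$, then $z=0$ by the Vandermonde determinant. So $\|y\|_{\ell^\infty}=y^*$, and $(n+1)(y^*)^2\le\|y\|_{\ell^2}^2$.
\end{proof}

\begin{lemma}\label{width}
There is an absolute constant $K_0$ with the following property. Let $V_0<t<V_\infty$, and put $\ell=(8\mu(t)/k)^{1/3}$. For all large integers $k$ there is a continuous odd map $\Phi:E\to\R^{k-1}$ such that $\Phi(u)=0$ implies
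$$
\|u\|_p^p\le\Big(\frac{K_0}{\sqrt{\mu(t)}}\Big)^{p-2}\Big(\frac{B(u)}t+K_0\ell^2A(u)\Big)^{p/2}.
$$
\end{lemma}

\begin{proof}
For $j\ge0$, let $\Pi_ju$ be obtained by averaging $u$ on the cubes of the dyadic grid of side $2^{-j}\ell$. Put $d_0=\Pi_0u$, and $d_j=\Pi_ju-\Pi_{j-1}u$ for $j\ge1$. These functions are mutually orthogonal in $L^2$, and their sum is $u$. By Poincar\'e's inequality,
\begin{equation}\label{poin}
\|d_j\|_2^2\le C4^{-j}\ell^2A\quad(j\ge1).
\end{equation}

The map $\Phi$ has two kinds of components. First, take the values of $d_0$ on the cubes of side $\ell$ that meet the compact set $\{V\le t\}$. For large $k$ there are at most $2\mu(t)/\ell^3=k/4$ such cubes. Second, for each $j\ge0$, apply $\Phi_{n_j}$, with $n_j=\lfloor2^{-j/2}k/8\rfloor$, to the sequence of values of $d_j$ on its grid. Since $\sum n_j\le k/2$, there are at most $k-1$ components in all. We complete them with zeros.

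Let $\Phi(u)=0$. The first components give $\|d_0\|_2^2\le B/t$. So by \eqref{poin},
$$
\|u\|_2^2\le\Gamma:=B/t+C\ell^2A .
$$
The second components give
$$
\|d_j\|_\infty^2\le\frac{\|d_j\|_2^2}{(n_j+1)(2^{-j}\ell)^3}\le\frac{2^{7j/2}}{\mu(t)}\|d_j\|_2^2 .
$$
Hence $\|d_j\|_4\le\mu(t)^{-1/4}2^{7j/8}\|d_j\|_2$. Summing with the help of \eqref{poin}, we get $\|u\|_4^2\le C\mu(t)^{-1/2}\Gamma$. The lemma follows from $\|u\|_p^p\le\|u\|_2^{4-p}\|u\|_4^{2(p-2)}$.
\end{proof}

Fix once and for all $\varphi\in C_c^\infty((0,1)^3)$ with $\|\varphi\|_2=1$, and put $K=6K_0\|\nabla\varphi\|_2^2$. Call a number $\Lambda>1$ {\it admissible} for $p$ if there are $\eta\in(0,1]$ and $\vartheta>2$ with
\begin{equation}\label{adm}
\frac{1+7\eta}2\,K_0^{p-2}\Big(\frac{2\vartheta}\Lambda+K\sqrt{\frac\vartheta\eta}\Big)^{p/2}\le\vartheta .
\end{equation}
Since $p<4$, every large $\Lambda$ is admissible: take $\eta=1$ and $\vartheta=\Lambda^2$. On the other hand, given any $\Lambda>1$, choose $\eta$ with $1+7\eta<\Lambda$, and then $\vartheta$ large. Then \eqref{adm} holds strictly at $p=2$, hence also for $p$ near $2$. We define $\Lambda(p)$ as the infimum of the admissible numbers. Thus $\Lambda(p)\to1$ as $p\to2$.

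\subsection{Proof of Theorem \ref{deep}}
Choose an admissible $\Lambda<\mathcal D(V)$, with corresponding $\eta$ and $\vartheta$. Then choose $V_0<t_1<t_2<V_\infty$ such that
$$
\frac{t_2}{t_1}\ge\Lambda r^{\kappa/3},\qquad\text{where }r=\frac{\mu_2}{\mu_1}\ge1,\quad\mu_i=\mu(t_i).
$$
Define $s>0$, $E_*$ and $\mathcal N$ by
$$
s^{p-2}=\frac p2(1+7\eta)t_1,\qquad E_*=t_1s^2\mu_1,\qquad \mathcal N(u)=\frac{\e b}4A(u)^2+\frac12B(u).
$$

\smallskip
{\bf Step 1. A sphere of negative energy.} Let $k$ be a large integer and $\ell_1=(\mu_1/k)^{1/3}$. At least $k$ cubes of the grid of side $\ell_1$ meet $\{V\le t_1\}$, and for large $k$ they all lie in $\{V<(1+\eta)t_1\}$. Select $k$ of them, say $x_i+(0,\ell_1)^3$, and put
$$
u_\xi=s\sqrt k\sum_{i=1}^k\xi_i\,\varphi\Big(\frac{x-x_i}{\ell_1}\Big),\qquad\xi\in S^{k-1}.
$$
Then $\|u_\xi\|_2^2=s^2\mu_1$ and $A(u_\xi)=A_k:=\|\nabla\varphi\|_2^2s^2\mu_1\ell_1^{-2}$. The support of $u_\xi$ has measure at most $\mu_1$, so H\"older's inequality gives $\|u_\xi\|_p^p\ge s^p\mu_1$. Consequently
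$$
\frac12B(u_\xi)\le\frac{1+\eta}2E_*,\qquad\frac1p\|u_\xi\|_p^p\ge\frac{1+7\eta}2E_* .
$$
Let $k=k(\e)$ be the largest integer with $\frac{\e b}4A_k^2\le\eta E_*$. As $\e\to0$ we have $k\to\infty$, $\frac{\e b}4A_k^2\to\eta E_*$ and $\e^2A_k\to0$. Thus, for small $\e$ and all $\xi$,
\begin{equation}\label{sphere}
I(u_\xi)\le-\frac32\eta E_*,\qquad\mathcal N(u_\xi)\le2E_* .
\end{equation}

\smallskip
{\bf Step 2. A barrier.} Let $\Phi$ and $\ell$ be given by Lemma \ref{width} with $t=t_2$. Put $\theta=\vartheta r^{(2\kappa+4)/3}>2$. We claim that
\begin{equation}\label{neck}
\Phi(u)=0,\quad\mathcal N(u)=\theta E_*\quad\Longrightarrow\quad I(u)\ge0 .
\end{equation}
Indeed, such a $u$ satisfies $B\le2\theta E_*$ and, for small $\e$, $A\le\sqrt{2\theta/\eta}\,A_k$. Since $\ell^2=4r^{2/3}\ell_1^2$,
$$
\frac B{t_2}+K_0\ell^2A\le s^2\mu_1\Big(2\theta\frac{t_1}{t_2}+K\sqrt{\frac\theta\eta}\,r^{2/3}\Big)\le s^2\mu_1r^{(\kappa+4)/3}\Big(\frac{2\vartheta}\Lambda+K\sqrt{\frac\vartheta\eta}\Big).
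$$
By the definition of $\kappa$, we have $\frac p2\cdot\frac{\kappa+4}3-\frac{p-2}2=\frac{2\kappa+4}3$. Lemma \ref{width} and \eqref{adm} therefore give
$$
\frac1p\|u\|_p^p\le E_*\,r^{(2\kappa+4)/3}\,\frac{1+7\eta}2K_0^{p-2}\Big(\frac{2\vartheta}\Lambda+K\sqrt{\frac\vartheta\eta}\Big)^{p/2}\le\theta E_* .
$$
This proves \eqref{neck}.

\smallskip
{\bf Step 3. A negative critical value.} Fix $\e$ small. The set $\{\mathcal N\le\theta E_*\}$ is bounded in $E$, so $I>-L$ on it for some $L>\eta E_*$. For small $\la>0$, \eqref{sphere} gives $I_\la(u_\xi)\le-\eta E_*$ for all $\xi$.

Suppose that $I_\la$ has no critical value in $[-L,-\eta E_*]$, and let $h$ be the deformation of Lemma \ref{deform}. Define a continuous odd map on the annulus $\{y\in\R^k:1\le|y|\le2\}$ by
$$
g(y)=h\big(|y|-1,u_{y/|y|}\big).
$$
Then $\mathcal N(g(y))<\theta E_*$ for $|y|=1$. For $|y|=2$ we have $I(g(y))\le I_\la(g(y))\le-L$, so $\mathcal N(g(y))>\theta E_*$. Hence
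$$
\mathcal O=\{|y|<1\}\cup\{1\le|y|\le2:\mathcal N(g(y))<\theta E_*\}
$$
is a bounded symmetric open neighborhood of $0$, and $\mathcal N\circ g=\theta E_*$ on $\partial\mathcal O$. By the Borsuk--Ulam theorem, the odd map $\Phi\circ g:\partial\mathcal O\to\R^{k-1}$ has a zero. At this zero $I(g(y))\ge0$ by \eqref{neck}. This contradicts $I_\la(g(y))\le-\eta E_*$.

So $I_\la$ has a critical value at most $-\eta E_*$ for every small $\la>0$. Lemma \ref{compact} gives $c_\e\le-\eta E_*$. Together with Propositions \ref{gs} and \ref{positive}, this proves (i).

\smallskip
{\bf Step 4. Size of the ground states.} Let $u$ be a ground state. Lemma \ref{bounds} gives $\int_{\Ball_R}u^2\ge c$ and $mA+B+\|u\|_p^p\le C$. In particular $A\le C\e^{-1/2}$ and $m\le C\e^{1/2}$. By \eqref{id2}, $\frac{\e b}4A^2\ge-I(u)\ge c$. This proves (ii).

\smallskip
{\bf Step 5. Morse index.} Tile $\R^3$ by cubes $Q$ of side $M\sqrt m\le1$, where $M$ will be fixed below. Let $3Q$ be the concentric cube of triple side. The constants $\delta,c_1,C_1$ below do not depend on $M$ or $\e$.

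For a small $\delta>0$, the cubes that meet $\Ball_R$ and satisfy $\int_Qu^2\ge\delta|Q|$ carry at least half of $\int_{\Ball_R}u^2$. By H\"older's inequality and (ii), their total volume is at least some $c_1>0$. For $C_1$ large, the cubes with $\int_{3Q}u^2>C_1|Q|$ have total volume at most $27\|u\|_2^2/C_1\le c_1/2$. We can therefore select at least $c(M\sqrt m)^{-3}$ cubes with disjoint triples such that
$$
\int_Q|u|^p\ge\delta^{p/2}|Q|,\qquad\int_{3Q}u^2\le C_1|Q| .
$$

Let $\chi\in C_c^\infty(3Q)$ equal $1$ on $Q$, with $m|\nabla\chi|^2\le CM^{-2}$. Testing the equation with $\chi^2u$ shows that $v=\chi u$ satisfies
$$
\mathcal Q(v):=\int\big(m|\nabla v|^2+Vv^2-(p-1)|u|^{p-2}v^2\big)=m\int|\nabla\chi|^2u^2-(p-2)\int\chi^2|u|^p .
$$
For $M$ large, independent of $\e$, this is negative for each selected cube. Since $I''(u)[v,v]=\mathcal Q(v)+2\e b(\int\nabla u\cdot\nabla v)^2$, the Morse index is at least $cm^{-3/2}-1\ge c\e^{-3/4}$. This proves (iii). \qed

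\section{Energy doubling}\label{secdoub}

\begin{proof}[Proof of Theorem \ref{doubling}]
By (P) and \eqref{id}, every nontrivial solution satisfies $I(u)\ge\frac{\e^2a}4A>0$. Since $c_\e$ is attained, $c_\e>0$.

Suppose that $\e_n\to0$ and that $u_n$ are sign-changing solutions with $I(u_n)\le2c_{\e_n}$. By Proposition \ref{gs},
\begin{equation}\label{upper}
\limsup_{n\to\infty}\e_n^{-3}I(u_n)\le2\phi(A_*).
\end{equation}
Hence $A(u_n)\le C\e_n$ and $m(u_n)\le C\e_n^2$. Then \eqref{id2} gives $B(u_n)\le C\e_n^3$.

The functions $v_n=u_n(\e_n\cdot)$ thus satisfy the hypotheses of Lemma \ref{decay}, with $m_n=a+bA(v_n)$ and $W_n=V(\e_n\cdot)$. Along a subsequence, $A(v_n)\to\bar A$ and $m_n\to\bar m=a+b\bar A$. By ($V_1$) we have $|\nabla W_n|\le C\e_nW_n$. So we may assume that $W_n(\cdot+y_n^j)$ converges locally uniformly to a constant $\omega_j\ge V_0$. We may also assume that $v_n(\cdot+y_n^j)$ converges locally uniformly to a solution $w_j\in H^1(\R^3)$ of
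$$
-\bar m\Delta w_j+\omega_jw_j=|w_j|^{p-2}w_j .
$$

On the set of points for which $y_n^j$ is the nearest point of $Y_n$, we have $|v_n|\le Ce^{-c|x-y_n^j|}$ and $W_n\le Ce^{C\e_n|x-y_n^j|}$. Dominated convergence gives
$$
\|v_n\|_p^p\to N:=\sum_j\|w_j\|_p^p,\qquad\int W_nv_n^2\to\sum_j\omega_j\|w_j\|_2^2 .
$$
The Pohozaev identity for $w_j$ gives $\omega_j\|w_j\|_2^2=(1-3\nu)\|w_j\|_p^p$. Testing the equation with $v_n$, we deduce $\bar m\bar A=3\nu N$. By \eqref{id2},
\begin{equation}\label{limit}
\e_n^{-3}I(u_n)\to\nu N-\frac b4\bar A^2=\phi(\bar A).
\end{equation}

Both parts $v_n^\pm$ are nonzero, and they satisfy $m_n\|\nabla v_n^\pm\|_2^2+V_0\|v_n^\pm\|_2^2\le\|v_n^\pm\|_p^p$. The minimizing property of $U$ and a rescaling give $\|v_n^\pm\|_p^p\ge m_n^{3/2}\|U\|_p^p$. Since $3\nu\|U\|_p^p=\|\nabla U\|_2^2$, we obtain $\bar m\bar A\ge2\bar m^{3/2}\|\nabla U\|_2^2$. That is,
$$
\psi(\bar A)\ge2\psi(A_*)>\psi(2A_*).
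$$
Therefore $\bar A>2A_*$ and $\phi(\bar A)>2\phi(A_*)$. This contradicts \eqref{upper} and \eqref{limit}.
\end{proof}

\section{The exact criterion}\label{secrad}

We use cylindrical coordinates $(\rho,\theta,z)$ and prove a result for axially symmetric potentials.

\begin{proposition}\label{ring}
Let $V=V(\rho,z)$ satisfy {\rm($V_1$)--($V_3$)}. Suppose that there is a bounded open set $\Omega$, with $\overline\Omega\subset\{(\rho,z):\rho>0\}$, such that
$$
\min_{\overline\Omega}\rho^{-\kappa}V<\min_{\partial\Omega}\rho^{-\kappa}V .
$$
Then $c_\e\le-c\e$ for all small $\e$.
\end{proposition}

\subsection{A quotient on wedges}
Put
$$
G=(\rho^{-\kappa}V)^{1-4\nu}=\rho^{-2\nu}V^{1-4\nu},\qquad g_0=\min_{\overline\Omega}G<g_1=\min_{\partial\Omega}G .
$$
Let $\mathbb T\subset\R^3$ be the solid of revolution generated by $\Omega$. For $u\ne0$ define
$$
\mathcal W(u)=\frac{A(u)^{4\nu}B(u)^{1-4\nu}}{\|u\|_p^2}.
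$$
For $\beta,A,B,N>0$, elementary calculus gives a constant $\omega_p>0$ such that
\begin{equation}\label{ray}
\min_{t>0}\ t^{-p}\Big(\frac\beta4t^4A^2+\frac12t^2B-\frac1pt^pN\Big)=\frac Np\Big[\Big(\frac{\beta^{2\nu}A^{4\nu}B^{1-4\nu}}{\omega_pN^{2/p}}\Big)^{p/2}-1\Big].
\end{equation}
In particular, $I(u)\ge0$ whenever $(\e b)^{2\nu}\mathcal W(u)\ge\omega_p$.

For $k\ge2$, let $H_k$ be the subspace of $E$ of functions that are odd and $2\pi/k$-periodic in $\theta$. They vanish on the boundaries of $2k$ wedges of angle $\pi/k$. Apply Poincar\'e's inequality in $\theta$, and the Gagliardo--Nirenberg inequality of $\R^3$ on each wedge. For $u\in H_k$ this gives
\begin{equation}\label{wedge}
\int\frac{u^2}{\rho^2}\le\frac A{k^2},\qquad\|u\|_p^2\le Ck^{-2\nu}A^{3\nu}\|u\|_2^{2-6\nu}.
\end{equation}

On the slab $\Sigma=\R^2\times(0,\pi)$, put
$$
S=\inf_{v\in H^1_0(\Sigma)\setminus\{0\}}\frac{\|\nabla v\|_{L^2(\Sigma)}^{8\nu}\|v\|_{L^2(\Sigma)}^{2-8\nu}}{\|v\|_{L^p(\Sigma)}^2},\qquad\gamma_k=(2k^2)^{2\nu}S .
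$$
The same two inequalities show that $S>0$.

Let $(\rho_0,z_0)\in\overline\Omega$. Suppose that the $(\rho,z)$-support of $u\in H_k$ lies within distance $O(k^{-1/2})$ of this point. Define $v\in H^1_0(\Sigma)$ by
\begin{equation}\label{change}
u(\rho,\theta,z)=v\Big(\frac{k(\rho-\rho_0)}{\rho_0},\frac{k(z-z_0)}{\rho_0},k\theta\Big),\qquad0<\theta<\frac\pi k .
\end{equation}
Up to factors $1+O(k^{-1/2})$, uniformly in $u$ and $(\rho_0,z_0)$, we have
\begin{equation}\label{three}
A(u)\simeq2\rho_0\int_\Sigma|\nabla v|^2,\quad B(u)\simeq\frac{2\rho_0^3}{k^2}V(\rho_0,z_0)\int_\Sigma v^2,\quad\|u\|_p^p\simeq\frac{2\rho_0^3}{k^2}\int_\Sigma|v|^p .
\end{equation}
Hence, for such $u$,
\begin{equation}\label{local}
A(u)^{4\nu}B(u)^{1-4\nu}\ge\big(1-O(k^{-1/2})\big)\gamma_kG(\rho_0,z_0)\|u\|_p^2 .
\end{equation}

The next lemma says that moving a small fixed fraction of the mass out of $\mathbb T$ raises the quotient by a definite factor.

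\begin{lemma}\label{barrier}
There are $\delta\in(0,\frac12)$ and $\eta>0$ such that the following holds for all large $k$. If $u\in H_k\setminus\{0\}$ and $\int_{\R^3\setminus\mathbb T}|u|^p=\delta\|u\|_p^p$, then $\mathcal W(u)\ge(g_0+2\eta)\gamma_k$.
\end{lemma}

\begin{proof}
Normalize $\|u\|_p=1$ and put $w=\mathcal W(u)/\gamma_k$. We may assume $w\le2g_0$. The constants below do not depend on $\delta\in(0,\frac12)$.

Apply \eqref{wedge} to $\zeta u$, where $\zeta$ is a fixed axially symmetric cutoff equal to $1$ on $\mathbb T$. This gives $(1/2)^{2/p}\le Ck^{4\nu-2}A$. On the other hand, $A\,(B/A)^{1-4\nu}=w\gamma_k\le Ck^{4\nu}$. It follows that
\begin{equation}\label{BA}
B\le Ck^{-2}A .
\end{equation}

Take a family of smooth functions of $(\rho,z)$ whose squares sum to one. We choose them supported in squares of side $k^{-1/2}$ with bounded overlap, and with gradients $O(k^{1/2})$. Let $\chi_1,\dots,\chi_n$ be those whose squares meet $\overline\Omega$. Let $\mathcal J$ be the set of indices whose squares meet $\partial\Omega$. Put $\chi_0=(1-\sum_{i\ge1}\chi_i^2)^{1/2}$. This function is the Euclidean norm of the remaining members of the family. So it has gradient $O(k^{1/2})$ and vanishes on $\Omega$.

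Let $u_i=\chi_iu$. Then $\sum_{i\ge0}B(u_i)=B$, and by \eqref{BA},
$$
\sum_{i\ge0}A(u_i)=A+\int\sum_{i\ge0}|\nabla\chi_i|^2u^2\le(1+C/k)A .
$$
So the numbers $e_i=4\nu A(u_i)/A+(1-4\nu)B(u_i)/B$ have sum at most $1+C/k$.

For $i\ge1$, Young's inequality gives $A(u_i)^{4\nu}B(u_i)^{1-4\nu}\le e_iw\gamma_k$. By \eqref{local},
$$
we_i\ge(1-o(1))g_0\|u_i\|_p^2,
$$
and $g_0$ can be replaced by $g_1$ when $i\in\mathcal J$. For $i=0$, \eqref{wedge} and \eqref{BA} give
$$
\|u_0\|_p^2\le Ck^{-2\nu}e_0A^{3\nu}B^{1-3\nu}=Ck^{-2\nu}e_0w\gamma_k(B/A)^\nu\le Cwe_0 .
$$
The triangle inequality in $L^{p/2}(\mathbb T)$ and in $L^{p/2}(\R^3\setminus\mathbb T)$ yields
$$
\sum_{i\ge1}\|u_i\|_p^2\ge(1-\delta)^{2/p},\qquad\|u_0\|_p^2+\sum_{i\in\mathcal J}\|u_i\|_p^2\ge\delta^{2/p}.
$$
Adding the lower bounds for $we_i$, we conclude that
$$
(1+o(1))w\ge g_0(1-\delta)^{2/p}+c\,\delta^{2/p}\quad\text{as }k\to\infty .
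$$
Since $2/p<1$, we can fix $\delta$ so small that the right side equals $g_0+3\eta$ with $0<\eta\le g_0/2$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{ring}}
Since $\gamma_k\to\infty$ and $\gamma_{k+1}/\gamma_k\to1$, we can choose $k=k(\e)$ with
\begin{equation}\label{k}
(\e b)^{2\nu}\gamma_k(g_0+\eta)\to\omega_p\quad\text{as }\e\to0 .
\end{equation}
Then $\e k^2$ has a positive finite limit. For $\la>0$, define
$$
\mathcal S_\la=\Big\{u\in H_k\cap E_\la:\int_{\R^3\setminus\mathbb T}|u|^p\le\delta\|u\|_p^p\Big\}.
$$
By Lemma \ref{barrier}, \eqref{ray} and \eqref{k}, for small $\e$ we have $I_\la(u)\ge I(u)\ge0$ whenever equality holds in this constraint.

Let $(\rho_0,z_0)\in\Omega$ be a minimum point of $G$ in $\overline\Omega$. Choose $v\in C_c^\infty(\Sigma)$ whose quotient in the definition of $S$ is less than $S(g_0+\eta)/g_0$. Define $u_k\in H_k$ by \eqref{change} and odd reflection. For large $k$ it is supported in $\mathbb T$.

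By \eqref{three}, the quantities $A(u_k)$, $k^2B(u_k)$ and $k^2\|u_k\|_p^p$ have positive limits, and by \eqref{k}, $\lim(\e b)^{2\nu}\mathcal W(u_k)<\omega_p$. Also $k^2\e^2A(u_k)\to0$. Apply \eqref{ray} to these limits, with $\beta=\lim\e bk^2$. We obtain a fixed $t>0$ with $\lim k^2I(tu_k)<0$. Hence there is $c>0$ such that, for each small $\e$ and all sufficiently small $\la>0$,
$$
\inf_{\mathcal S_\la}I_\la\le I_\la(tu_k)\le-c\e .
$$

On $\mathcal S_\la$, the Sobolev and H\"older inequalities give $\|u\|_p^p\le2\int_{\mathbb T}|u|^p\le CA^{p/2}$. Since $p<4$, $I_\la$ is coercive on $\mathcal S_\la$. By the compact embedding into $L^p$, the set $\mathcal S_\la$ is weakly closed and $I_\la$ is weakly lower semicontinuous. So the infimum is attained.

The minimizer has negative energy, so it satisfies the constraint strictly. It is therefore a critical point of $I_\la$ in $H_k\cap E_\la$. By the principle of symmetric criticality, it is a critical point in $E_\la$. Letting $\la\to0$ in Lemma \ref{compact} gives $c_\e\le-c\e$. \qed

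\subsection{Proof of Theorem \ref{radial}}
Theorem \ref{doubling} gives (a)$\Rightarrow$(b), and Proposition \ref{gs} gives (b)$\Rightarrow$(c).

Suppose that (P) fails, and write $V=V(r)$. Then there are $0<r_1<r_2$ with $r_1^{-\kappa}V(r_1)<r_2^{-\kappa}V(r_2)$. Choose $\rho_1\in(0,r_1)$ with $\rho_1^{-\kappa}V_0>r_1^{-\kappa}V(r_1)$, and put
$$
\Omega=\{(\rho,z):\rho>\rho_1,\ \rho^2+z^2<r_2^2\}.
$$
Then $(r_1,0)\in\Omega$, and on $\partial\Omega$ we have
$$
\rho^{-\kappa}V\ge\min\{r_2^{-\kappa}V(r_2),\,\rho_1^{-\kappa}V_0\}>r_1^{-\kappa}V(r_1).
$$
Proposition \ref{ring} gives $c_\e\le-c\e$ for all small $\e$. By Proposition \ref{positive}, every ground state then changes sign. This proves the last assertion of the theorem, and with it (c)$\Rightarrow$(a). \qed

\end{document}
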